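\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\hn}[1]{\lVert #1\rVert_H}
\DeclareMathOperator{\pr}{Prob}
\DeclareMathOperator{\nei}{ne}

\title{A short proof of consistency for Ising model selection\\
with Bayesian information criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Barber and Drton proved that the graph of a sparse high-dimensional
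  Ising model is recovered consistently when each neighborhood is chosen
  by an extended Bayesian information criterion.  Their argument uses
  empirical process theory to control the Hessian of the logistic
  log-likelihood at all sparse parameters.  We give a short proof that
  needs only a lower bound on the Hessian at the true parameter, which
  follows from the inequalities of Jensen and Hoeffding.  The proof
  retains the threshold on the penalty.  For $p$ variables and
  neighborhoods of size at most $q$, it also lowers the term $q^3\log p$
  in the required sample size to $q^3+q^2\log p$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $Z$ be a random vector in $\{-1,1\}^p$, with coordinates indexed by
$[p]=\{1,\dots,p\}$.  It follows an Ising model with interactions
$\theta_{vw}=\theta_{wv}\in\R$ if
\begin{equation}
  \label{eq:ising}
  \pr(Z=z)\;\propto\;\exp\Big\{\sum_{v<w}\theta_{vw}z_vz_w\Big\}.
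\end{equation}
In the graph of the model, node $v$ has the neighborhood
$\nei(v)=\{w\ne v:\theta_{vw}\ne0\}$.  Given all other coordinates, the
log-odds of the value $1$ at node $v$ equal
$\sum_{w\ne v}2\theta_{vw}z_w$.  Estimating the graph from $n$
independent observations thus reduces to $p$ variable selection problems
in logistic regression \citep{besag,ravikumar}.  A candidate set $J$ of
covariates, with maximized log-likelihood $\ell_J$, may be scored by
\begin{equation}
  \label{eq:bic}
  \mathrm{BIC}_\gamma(J)=-2\ell_J+|J|\,(\log n+2\gamma\log p).
\end{equation}
This is the criterion of \citet{schwarz} with an added term that accounts
for the number of candidate models \citep{bogdan,chen08}.

The main theorem of \citet[Theorem~3.1]{bd} states that, when
$p\le n^\kappa$ and $\gamma>2-1/(2\kappa)$, minimizing \eqref{eq:bic}
over $|J|\le q$ finds all $p$ neighborhoods with probability tending to
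one.  Besides conditions on moments and signal strength, it requires $n$
to be large relative to $q^3\log p$.  Much of the proof is spent on
showing that the Hessian of the log-likelihood is bounded above and
below and is Lipschitz continuous, simultaneously at all sparse
parameters and with constants free of $q$.  That step, their
Theorem~2.1, uses bounded differences, symmetrization, contraction,
smoothed indicator functions and an extension of the Paley--Zygmund
inequality.

In this paper we show that the step can be omitted.  To see informally
why it might seem necessary, measure distances in the norm $\hn{\cdot}$
defined by the Hessian at the true parameter.  A model with one
superfluous covariate has its estimate at a distance $R$ from the truth,
with $R^2$ roughly $q$ if logarithms are ignored.  Without the Lipschitz
property, boundedness of the covariates limits the error of a quadratic
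expansion only to $\rho R^3$, where $\rho$ is of order $\sqrt{q/n}$.
This error is small only for $n\gg q^4$.  However, the quantity to be
bounded is the gain in log-likelihood along the segment $w$ that joins
the estimate to its projection onto the true model.  Integrating the
score along this segment leaves an error of $\rho R^2\hn{w}$, which the
curvature term $-\hn{w}^2/2$ absorbs.  What remains is governed by
$(\rho R^2)^2$, roughly $q^3/n$.  The crude constant $\rho$ therefore
suffices, and the only random matrix to be studied is the Hessian at the
true parameter.

Several ingredients come from earlier work.  From \citet{bd}, who build
on \citet{chen12} and \citet{luo}, we keep the reduction to logistic
regression, the projection onto the true model, the covering argument
for the score and the use of concavity.  Our
Proposition~\ref{prop:taylor} is a variant of the self-concordance
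bounds of \citet[Proposition~1]{bach}.  The idea that profile likelihood
ratios are approximated more accurately by linearizing the gradient is
due to \citet{andresen}.  Our contribution is the observation that these
ideas, with one application of Jensen's inequality, make uniform control
of the Hessian unnecessary.  For comparison, \citet[Section~2.3]{lee}
encounter the fourth power mentioned above in their study of Bayesian
variable selection, and reach the third power by adapting Theorem~2.1 of
\citet{bd}.  Other selection results for generalized linear models are
given by \citet{fan} and \citet{li}.  \citet{chardon} bound logistic
likelihood ratios with no assumption on the design, but in terms of the
full dimension of the model, whereas here the bound must scale with the
number of superfluous covariates.  We do not invoke results from any of
these papers.

Section~\ref{sec:logistic} gives a finite-sample theorem for logistic
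regression, based on three lemmas that are proved in
Appendices~\ref{app:likelihood} and~\ref{app:hessian}.
Section~\ref{sec:ising} deduces the main theorem, for a wider range of
$q$ than originally stated, and Section~\ref{sec:discussion} comments on
the assumptions.  Appendix~\ref{app:uniform}, which is not used
elsewhere, gives a brief proof of the uniform Hessian bounds themselves.

\section{Logistic regression with a random design}
\label{sec:logistic}

\subsection{Setup}

Write $\bb(z)=\log(1+e^z)$.  We observe i.i.d.\ pairs
$(X_i,Y_i)\in\R^p\times\{0,1\}$, $1\le i\le n$, with
$\pr(Y_i=1\mid X_i)=\bb'(X_i^\top\beta_0)$.  The conditional
log-likelihood is the concave function
\[
  \ell(\beta)=\sum_{i=1}^n\big[Y_iX_i^\top\beta-\bb(X_i^\top\beta)\big],
\]
and its gradient and negative Hessian are
\[
  s(\beta)=\sum_{i=1}^nX_i\big[Y_i-\bb'(X_i^\top\beta)\big],\qquad
  H(\beta)=\sum_{i=1}^n\bb''(X_i^\top\beta)X_iX_i^\top .
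\]
We have $0<\bb''\le\bb''(0)=1/4$ and $|(\log\bb'')'|=|1-2\bb'|\le1$, so
\begin{equation}
  \label{eq:selfconc}
  e^{-|h|}\,\bb''(z)\le\bb''(z+h)\le e^{|h|}\,\bb''(z)
  \qquad\text{for all }z,h\in\R.
\end{equation}

\paragraph{Notation.}
Throughout, $p\ge2$ and $q\ge1$.  Put $s_0=s(\beta_0)$, $H_0=H(\beta_0)$
and $\Lambda(\delta)=\ell(\beta_0+\delta)-\ell(\beta_0)$.  The vectors in
$\R^p$ that vanish outside $J$ form the subspace $\R^J$, and
$\ell_J=\sup_{\beta\in\R^J}\ell(\beta)$.  The support of $\beta_0$ is
$J_0$, and $\beta_{\min}=\min_{j\in J_0}|\beta_{0j}|$, read as $\infty$
if $J_0$ is empty.  A vector is $m$-sparse if it has at most $m$ nonzero
entries.

\medskip
The assumptions on the covariates are those of \citet{bd}.  Given
$a_1,a_2,a_3>0$, we say that they hold at level $m$ if
\begin{enumerate}[label=(A\arabic*),itemsep=0pt]
\item\label{A1} $\E[(X_1^\top u)^2]\ge a_1$ whenever $u$ is $m$-sparse
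  and $\norm{u}_2=1$;
\item\label{A2} $\E[|X_1^\top u|^3]\le a_2$ for the same vectors $u$;
\item\label{A3} $\norm{X_1}_\infty\le a_3$.
\end{enumerate}

We use two standard facts.  The first is the inequality of
\citet{hoeffding}: an average of $n$ i.i.d.\ variables in $[-M,M]$
differs from its mean by more than $x>0$ with probability at most
$2\exp\{-nx^2/(2M^2)\}$.  The second is that, for $0<\eta<1$, the unit
sphere of a $k$-dimensional Euclidean space has an $\eta$-net, that is, a
subset within distance $\eta$ of every unit vector, with at most
$(3/\eta)^k$ points \citep[Lemma~5.2]{vershynin}.

\subsection{The Hessian at the true parameter}

The next lemma contains everything we need to know about the randomness
of the design.

\begin{lemma}
  \label{lem:hessian}
  Let \ref{A1}--\ref{A3} hold at level $2q$, and let $|J_0|\le q$ and
  $\norm{\beta_0}_2\le a_0$.  Define $c=(a_1/8)e^{-a_0a_2/a_1}$ and
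  $c'=c^2/a_3^4$.  If $c'n\ge3q^2\log p$, then with probability at least
  $1-e^{-c'n/q^2}$,
  \begin{equation}
    \label{eq:design}
    u^\top H_0u\ge cn\norm{u}_2^2\qquad\text{for all $2q$-sparse }u.
  \end{equation}
\end{lemma}

Appendix~\ref{app:hessian} contains the proof.  From here to the end of
Section~\ref{sec:bounds}, the covariates are fixed vectors that satisfy
\eqref{eq:design} and $\norm{X_i}_\infty\le a_3$, and probabilities are
conditional on them.  Define
\[
  \hn{u}=(u^\top H_0u)^{1/2},\qquad \rho=a_3\sqrt{\frac{2q}{cn}}.
\]
For $|J|\le2q$, the function $\hn{\cdot}$ is a Euclidean norm on $\R^J$,
and
\begin{equation}
  \label{eq:leverage}
  |X_i^\top u|\le a_3\sqrt{2q}\,\norm{u}_2\le\rho\hn{u}
  \qquad\text{for all }u\in\R^J.
\end{equation}

\begin{proposition}
  \label{prop:taylor}
  If $|J|\le2q$, $\delta,w\in\R^J$ and $\rho\hn{\delta}\le1$, then
  \begin{align}
    \label{eq:gradient}
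    \big|w^\top\big(s(\beta_0+\delta)-s_0+H_0\delta\big)\big|
    &\le\rho\hn{w}\hn{\delta}^2,\\
    \label{eq:value}
    \big|\Lambda(\delta)-\delta^\top s_0+\tfrac12\hn{\delta}^2\big|
    &\le\tfrac13\rho\hn{\delta}^3.
  \end{align}
\end{proposition}

\begin{proof}
  For $|h|\le1$, \eqref{eq:selfconc} gives
  $|\bb''(z+h)-\bb''(z)|\le2|h|\,\bb''(z)$, and by integration
  \[
    |\bb'(z+h)-\bb'(z)-\bb''(z)h|\le\bb''(z)h^2.
  \]
  By \eqref{eq:leverage}, we may take $z=X_i^\top\beta_0$ and
  $h=X_i^\top\delta$.  Multiplying by $|X_i^\top w|\le\rho\hn{w}$ and
  summing over $i$ yields \eqref{eq:gradient}.  Inserting
  \eqref{eq:gradient} into
  $\Lambda(\delta)=\int_0^1\delta^\top s(\beta_0+x\delta)\,dx$ yields
  \eqref{eq:value}.
\end{proof}

\subsection{Bounds on scores and likelihood ratios}
\label{sec:bounds}

Let $J\supseteq J_0$ with $|J|\le2q$.  The size of the score on a
subspace $W\subseteq\R^J$ is
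\[
  S(W)=\max\{w^\top s_0: w\in W,\ \hn{w}\le1\}.
\]
Let $W_J$ be the orthogonal complement of $\R^{J_0}$ in
$(\R^J,\hn{\cdot})$.  It has dimension $|J\setminus J_0|$ and does not
depend on the responses.  By Pythagoras' theorem,
\begin{equation}
  \label{eq:pythagoras}
  S(\R^J)^2=S(\R^{J_0})^2+S(W_J)^2.
\end{equation}
The two lemmas below hold for every such $J$ and are proved in
Appendix~\ref{app:likelihood}.  The second one is deterministic.

\begin{lemma}
  \label{lem:score}
  Let $W\subseteq\R^J$ be a fixed subspace of dimension $k$.  If
  $0<\eta<1/3$ and $0<t\le\eta/\rho$, then
  \[
    \pr\{S(W)>t\}\le(3/\eta)^k\,e^{-(1-3\eta)t^2/2}.
  \]
\end{lemma}

\begin{lemma}
  \label{lem:likelihood}
  Let $\sigma>0$ satisfy $S(\R^J)\le\sigma$ and $12\rho\sigma\le1$.
  \begin{enumerate}[label=(\alph*),itemsep=0pt]
  \item\label{far} If $12\sigma\le t\le1/\rho$, then
    $\Lambda(\delta)\le-t^2/12$ for all $\delta\in\R^J$ with
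    $\hn{\delta}\ge t$.
  \item\label{near}
    $2(\ell_J-\ell_{J_0})\le\big(S(W_J)+144\rho\sigma^2\big)^2$.
  \end{enumerate}
\end{lemma}

\subsection{Consistency of variable selection}

We state the result for a general penalty of $\lambda$ per covariate.

\begin{theorem}
  \label{thm:logistic}
  For any $a_0,a_1,a_2,a_3,\epsilon,\nu>0$, there are constants $C_0$
  and $C$ with the following property.  Let \ref{A1}--\ref{A3} hold at
  level $2q$, and let $|J_0|\le q$ and $\norm{\beta_0}_2\le a_0$.  If
  \[
    p\ge C_0,\qquad \lambda>2(1+\epsilon)(1+\nu)\log p,\qquad
    n\ge C\max\Big\{q^3+q^2\log p,\ \frac{q\lambda}{\beta_{\min}^2}\Big\},
  \]
  then with probability at least $(1-e^{-c'n/q^2})(1-p^{-\nu})$, the set
  $J_0$ is the unique minimizer of $-2\ell_J+\lambda|J|$ over
  $|J|\le q$.  Here $c'$ is as in Lemma~\ref{lem:hessian}.
\end{theorem}

\begin{proof}
  Choose $\eta\in(0,1/3)$ with $(1+\eta)^3\le(1+\epsilon)(1-3\eta)$.
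  Set $C_0=(9/\eta)^{1/\eta}$ and $A=2(1+\eta)(1+\nu)/(1-3\eta)$.  For
  $1\le r\le q$, define positive thresholds by
  \[
    t_0^2=A\big(q\log(3/\eta)+\log p\big),\qquad
    t_r^2=Ar\log p,\qquad \sigma_r^2=t_0^2+t_r^2.
  \]
  The symbol $\lesssim$ will hide factors that depend only on
  $a_0,\dots,a_3,\epsilon,\nu$, and not on $C$.  Since
  $\sigma_r^2\lesssim q+r\log p$,
  \[
    \Big(\frac{\rho\sigma_r^2}{t_r}\Big)^2
    \lesssim\frac qn\cdot\frac{q^2+(r\log p)^2}{r\log p}
    \le\frac{q^3+q^2\log p}{n}\le\frac1C.
  \]
  For large $C$ and all $1\le r\le q$, we therefore have
  \begin{equation}
    \label{eq:small}
    144\rho\sigma_r^2\le\eta t_r,\qquad\text{and hence}\qquad
    144\rho\sigma_r\le\eta.
  \end{equation}
  Lemma~\ref{lem:hessian} also applies for large $C$, and we condition
  on covariates that satisfy \eqref{eq:design}.

  \emph{Scores.}  By \eqref{eq:small}, Lemma~\ref{lem:score} may be used
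  with each of $t_0,\dots,t_q$.  For $J\supseteq J_0$ with
  $|J\setminus J_0|=r\in\{1,\dots,q\}$, it gives
  \begin{align*}
    \pr\{S(\R^{J_0})>t_0\}&\le p^{-1-\nu}\le\tfrac12p^{-\nu},\\
    \pr\{S(W_J)>t_r\}&\le(3/\eta)^rp^{-(1+\eta)(1+\nu)r}
    \le(3p)^{-r}p^{-\nu},
  \end{align*}
  where the last step uses $p^\eta\ge9/\eta$.  There are at most $p^r$
  such sets, and $\sum_{r\ge1}3^{-r}=1/2$.  So with conditional
  probability at least $1-p^{-\nu}$ none of these events occurs, which
  we assume from now on.  By \eqref{eq:pythagoras}, all these sets then
  satisfy $S(\R^J)\le\sigma_r$.

  \emph{Models that contain $J_0$.}  Let $J\supsetneq J_0$, $|J|\le q$
  and $r=|J\setminus J_0|$.  Lemma~\ref{lem:likelihood}\ref{near} and
  \eqref{eq:small} give
  \[
    2(\ell_J-\ell_{J_0})\le(1+\eta)^2t_r^2
    \le2(1+\epsilon)(1+\nu)\,r\log p<r\lambda,
  \]
  so the criterion is larger at $J$ than at $J_0$.

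  \emph{Models that do not contain $J_0$.}  Let $J\not\supseteq J_0$ and
  $|J|\le q$.  Then $J_0\ne\emptyset$ and
  $S(\R^{J\cup J_0})\le\sigma_q$.  Define $t>0$ by
  $t^2=\max\{144\sigma_q^2,\,12|J_0|\lambda\}$.  Because
  $\lambda>\log p$ and $n\ge Cq\lambda/\beta_{\min}^2$,
  \[
    t^2\lesssim q\lambda\le\frac{n\beta_{\min}^2}{C},\qquad
    \rho^2|J_0|\lambda\lesssim|J_0|\frac{q\lambda}{n}
    \le\frac{|J_0|\beta_{\min}^2}{C}\le\frac{a_0^2}{C}.
  \]
  For large $C$, these bounds and \eqref{eq:small} show that
  $t\le\sqrt{cn}\,\beta_{\min}$ and $t\le1/\rho$.  Each $\beta\in\R^J$
  vanishes at some index in $J_0$, so
  $\hn{\beta-\beta_0}\ge\sqrt{cn}\,\beta_{\min}\ge t$ by
  \eqref{eq:design}.  Lemma~\ref{lem:likelihood}\ref{far}, applied to
  $J\cup J_0$, now yields
  \[
    \ell_J\le\ell(\beta_0)-t^2/12\le\ell_{J_0}-|J_0|\lambda.
  \]
  Thus $-2\ell_J+\lambda|J|>-2\ell_{J_0}+\lambda|J_0|$ in this case as
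  well.
\end{proof}

\begin{remark}
  With $\lambda=\log n+2\gamma\log p$, the condition on $\lambda$ reads
  $\sqrt n>p^{(1+\epsilon)(1+\nu)-\gamma}$.  Since
  $q^3+q^2\log p\le2q^3\log p$ for $p\ge3$, and $n/q^2\ge n/q^3$,
  Theorem~\ref{thm:logistic} contains Theorem~2.3 of \citet{bd}.
\end{remark}

\section{Consistency of neighborhood selection for Ising models}
\label{sec:ising}

Let $Z_1,\dots,Z_n$ be independent vectors with distribution
\eqref{eq:ising}.  Write $\mathrm{BIC}_\gamma(J,v)$ for the criterion
\eqref{eq:bic} in the regression of coordinate $v$ on the coordinates in
$J\subseteq[p]\setminus\{v\}$.  Given $b_0,b_1,b_2>0$, the assumptions of
\citet{bd} at level $m$ are
\begin{enumerate}[label=(B\arabic*),itemsep=0pt]
\item\label{B1} $\sum_{w\ne v}\theta_{vw}^2\le b_0^2$ at every node $v$;
\item\label{B2} $\E[(Z_1^\top u)^2]\ge b_1$ whenever $u$ is $m$-sparse
  and $\norm{u}_2=1$;
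\item\label{B3} $\E[|Z_1^\top u|^3]\le b_2$ for the same vectors $u$.
\end{enumerate}
We let the model vary with $n$ while $b_0,b_1,b_2$ stay fixed.  The
$n$-th model has $p_n$ nodes and neighborhoods $\nei_n(v)$, and
$\theta_{\min}(n)$ is the least absolute value of its nonzero
interactions.  For $\kappa=\infty$, the condition $p_n\le n^\kappa$ below
is void and $1/\kappa=0$.

\begin{theorem}
  \label{thm:ising}
  Let $\kappa\in(0,\infty]$, $\tau\in(0,1)$ and $\psi,\phi\ge0$ satisfy
  \[
    \psi<\min\Big\{\frac13,\frac{1-\tau}{2}\Big\},\qquad
    \phi<1-\psi-\tau.
  \]
  Consider Ising models with $p_n\to\infty$ and
  \[
    p_n\le n^\kappa,\qquad \log p_n\le n^\tau,\qquad
    \max_v|\nei_n(v)|\le q_n\le n^\psi,\qquad
    \theta_{\min}(n)\ge n^{-\phi/2},
  \]
  for which \ref{B1}--\ref{B3} hold at level $2q_n$.  If
  $\gamma>2-1/(2\kappa)$, then with probability tending to one the
  following holds at all nodes $v$ simultaneously: $\nei_n(v)$ is the
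  unique minimizer of $\mathrm{BIC}_\gamma(J,v)$ over
  $J\subseteq[p_n]\setminus\{v\}$ with $|J|\le q_n$.
\end{theorem}

\begin{remark}
  Theorem~3.1 of \citet{bd} is the case $\psi<(1-\tau)/3$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:ising}]
  At node $v$, take $Y_i=(1+Z_{iv})/2$ and $X_i=(Z_{iw})_{w\ne v}$.  This
  is a logistic regression with $p_n-1$ covariates,
  $\beta_0=(2\theta_{vw})_{w\ne v}$ and $J_0=\nei_n(v)$.  It satisfies
  $\norm{\beta_0}_2\le a_0$ and \ref{A1}--\ref{A3} at level $2q_n$, with
  $(a_0,a_1,a_2,a_3)=(2b_0,b_1,b_2,1)$.

  Since $1/\kappa+2\gamma>4$, we can fix $\epsilon>0$ and $\nu>1$ with
  $2(1+\epsilon)(1+\nu)<1/\kappa+2\gamma$.  The penalty then satisfies
  \[
    \lambda=\log n+2\gamma\log p_n\ge(1/\kappa+2\gamma)\log p_n
    >2(1+\epsilon)(1+\nu)\log(p_n-1).
  \]
  (The conclusion is the same if $\lambda$ is defined with $p_n-1$ in
  place of $p_n$.)  Moreover $\lambda=O(n^\tau)$, so uniformly in $v$,
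  \[
    q_n^3+q_n^2\log p_n\le n^{3\psi}+n^{2\psi+\tau}=o(n),\qquad
    q_n\lambda/\beta_{\min}^2=O(n^{\psi+\tau+\phi})=o(n).
  \]
  Hence Theorem~\ref{thm:logistic} applies at every node once $n$ is
  large.  The probability of an error at some node is at most
  \[
    p_n\big(e^{-c'n/q_n^2}+(p_n-1)^{-\nu}\big)
    \le\exp\{n^\tau-c'n^{1-2\psi}\}+p_n(p_n-1)^{-\nu},
  \]
  which tends to zero because $\tau<1-2\psi$ and $\nu>1$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The moment conditions \ref{A1} and \ref{A2} are used only once, to show
in Appendix~\ref{app:hessian} that
$\E[(X_1^\top u)^2\bb''(X_1^\top\beta_0)]\ge2c$ for $2q$-sparse unit
vectors $u$.  Any other way of bounding this Fisher information would
serve equally well.  For instance, if $\sum_{w\ne v}|\theta_{vw}|\le B$
at every node for a fixed $B$, then \ref{B2} gives the bound with
$2c=b_1\bb''(2B)$, and Theorem~\ref{thm:ising} holds without \ref{B3}.
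This is compatible with the example in Appendix~A of \citet{bd}.  That
example shows that second moments do not give the Hessian a modulus of
continuity free of $q$, a property that our proof does not require.

\appendix

\section{Proofs of the score and likelihood bounds}
\label{app:likelihood}

\subsection{The score (Lemma~\ref{lem:score})}

We may assume $k\ge1$.  Fix an $\eta$-net of the unit sphere of
$(W,\hn{\cdot})$ with at most $(3/\eta)^k$ points.  If $S(W)>t$, then a
net point $w$ within distance $\eta$ of the maximizer defining $S(W)$ has
$w^\top s_0\ge(1-\eta)S(W)>(1-\eta)t$.  By \eqref{eq:value} and
$\rho t\le\eta$,
\[
  \Lambda(tw)>(1-\eta)t^2-\tfrac12t^2-\tfrac13\eta t^2
  \ge\tfrac12(1-3\eta)t^2.
\]
For each fixed $w$, the likelihood ratio $e^{\Lambda(tw)}$ has mean one.
Markov's inequality and a union bound over the net give the claim.\qed

\subsection{The likelihood (Lemma~\ref{lem:likelihood})}

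For part~\ref{far}, let $\delta\in\R^J$ have $\hn{\delta}=t$.  By
\eqref{eq:value},
\[
  \Lambda(\delta)\le\sigma t-\tfrac12t^2+\tfrac13t^2\le-t^2/12.
\]
As $\Lambda$ is concave and $\Lambda(0)=0$, it follows that
$\Lambda(x\delta)\le x\Lambda(\delta)\le-t^2/12$ for all $x\ge1$.

For part~\ref{near}, apply~\ref{far} with $t=12\sigma$ to see that
$\Lambda$ attains its supremum over $\R^J$ at some $\delta$ with
$\hn{\delta}\le12\sigma$.  Write $\delta=u+w$ with $u\in\R^{J_0}$ and
$w\in W_J$.  For $0\le x\le1$, orthogonality gives
$\hn{u+xw}\le12\sigma\le1/\rho$ and $w^\top H_0(u+xw)=x\hn{w}^2$.  Since
$\ell_{J_0}\ge\ell(\beta_0+u)$, we obtain from \eqref{eq:gradient} that
\begin{align*}
  \ell_J-\ell_{J_0}
  &\le\ell(\beta_0+u+w)-\ell(\beta_0+u)
   =\int_0^1w^\top s(\beta_0+u+xw)\,dx\\
  &\le w^\top s_0-\tfrac12\hn{w}^2+\rho\hn{w}(12\sigma)^2\\
  &\le\big(S(W_J)+144\rho\sigma^2\big)\hn{w}-\tfrac12\hn{w}^2.
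\end{align*}
The last expression is at most
$\frac12\big(S(W_J)+144\rho\sigma^2\big)^2$.\qed

\section{Proof of the Hessian bound (Lemma~\ref{lem:hessian})}
\label{app:hessian}

Let a random vector $X$ satisfy \ref{A1} and \ref{A2} at level $m$.  Take
$m$-sparse vectors $u$ and $\beta$ with $\norm{u}_2=1$, and put
$\mu=\E[(X^\top u)^2]\ge a_1$.  H\"older's inequality gives
$\E[(X^\top u)^2|X^\top\beta|]\le a_2\norm{\beta}_2$, and
\eqref{eq:selfconc} gives $\bb''(z)\ge e^{-|z|}/4$.  By Jensen's
inequality for the probability measure with density $(X^\top u)^2/\mu$,
\begin{equation}
  \label{eq:jensen}
  \E\big[(X^\top u)^2\bb''(X^\top\beta)\big]
  \ge\frac\mu4\exp\Big\{-\frac{\E[(X^\top u)^2|X^\top\beta|]}{\mu}\Big\}
  \ge\frac{a_1}{4}\,e^{-a_2\norm{\beta}_2/a_1}.
\end{equation}
In particular, $u^\top\E[H_0]u\ge2cn$ for every $2q$-sparse unit vector
$u$.

Each entry of $H_0/n$ is an average of i.i.d.\ variables bounded in
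absolute value by $a_3^2/4$.  By Hoeffding's inequality, all entries lie
within $c/(2q)$ of their means, except on an event of probability at most
\[
  2p^2e^{-2c'n/q^2}\le p^3e^{-2c'n/q^2}\le e^{-c'n/q^2}.
\]
Outside this event, every $2q$-sparse unit vector satisfies
$u^\top H_0u/n\ge2c-\norm{u}_1^2\,c/(2q)\ge c$.\qed

\section{Uniform Hessian conditions}
\label{app:uniform}

The proof of Theorem~\ref{thm:ising} is complete at this point.  Since
Theorem~2.1 of \citet{bd} has found other uses, we note that it follows
from applying \eqref{eq:jensen} to the empirical distribution.  The
version below has the exponent $5/2$ in place of $3$.

\begin{proposition}
  Let \ref{A1}--\ref{A3} hold at level $q$.  There are constants
  $C_1,c_1>0$, depending only on $a_1,a_2,a_3$, such that for
  $n\ge C_1q^{5/2}\log p$ the following holds with probability at least
  $1-e^{-c_1n/q^2}$.  For all $|J|\le q$ and $\beta,\beta',u\in\R^J$
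  with $\norm{u}_2=1$,
  \begin{gather*}
    \frac{a_1}{8}\,e^{-48a_2\norm{\beta}_2/a_1}
    \le\frac1n\,u^\top H(\beta)u\le\frac14(24a_2)^{2/3},\\
    \frac1n\,\big|u^\top\big(H(\beta)-H(\beta')\big)u\big|
    \le6a_2\norm{\beta-\beta'}_2.
  \end{gather*}
\end{proposition}

\begin{proof}
  It is enough to show that the empirical distribution of
  $X_1,\dots,X_n$ satisfies \ref{A1} and \ref{A2} at level $q$, with
  constants $a_1/2$ and $24a_2$.  The lower bound is then
  \eqref{eq:jensen}, and the other two bounds follow from H\"older's
  inequality and $|\bb'''|\le\bb''\le1/4$.

  The empirical version of \ref{A1} holds if all entries of
  $n^{-1}\sum_iX_iX_i^\top$ are within $a_1/(2q)$ of their means.  This
  fails with probability at most $2p^2\exp\{-a_1^2n/(8a_3^4q^2)\}$.

  For \ref{A2}, consider the seminorm
  $N(u)=(n^{-1}\sum_i|X_i^\top u|^3)^{1/3}$.  A $q$-sparse unit vector
  $u$ has $|X_i^\top u|^3\le M:=a_3^3q^{3/2}$.  Since $e^y\le1+2y$ on
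  $[0,1]$, we have $\E\exp\{nN(u)^3/M\}\le e^{2a_2n/M}$, and so
  $\pr\{N(u)^3>3a_2\}\le e^{-a_2n/M}$.  Choose a $\frac12$-net of the
  unit sphere of each $\R^J$ with $|J|=\min\{q,p\}$, using at most
  $(6p)^q$ points in total.  By the triangle inequality, the maximum of
  $N$ on each sphere is at most twice its maximum on the net.  The
  empirical version of \ref{A2} thus fails with probability at most
  $(6p)^qe^{-a_2n/M}$.  For large $C_1$ and small $c_1$, the two failure
  probabilities sum to at most $e^{-c_1n/q^2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Andresen and Spokoiny(2014)]{andresen}
Andresen, A. and Spokoiny, V. (2014).
Critical dimension in profile semiparametric estimation.
\emph{Electron. J. Stat.} \textbf{8}, 3077--3125. arXiv:1303.4640.

\bibitem[Bach(2010)]{bach}
Bach, F. (2010).
Self-concordant analysis for logistic regression.
\emph{Electron. J. Stat.} \textbf{4}, 384--414. arXiv:0910.4627.

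\bibitem[Barber and Drton(2015)]{bd}
Barber, R.~F. and Drton, M. (2015).
High-dimensional Ising model selection with Bayesian information
criteria.
\emph{Electron. J. Stat.} \textbf{9}, 567--607. arXiv:1403.3374.

\bibitem[Besag(1974)]{besag}
Besag, J. (1974).
Spatial interaction and the statistical analysis of lattice systems.
\emph{J. Roy. Statist. Soc. Ser. B} \textbf{36}, 192--236.

\bibitem[Bogdan et~al.(2004)]{bogdan}
Bogdan, M., Ghosh, J.~K. and Doerge, R.~W. (2004).
Modifying the Schwarz Bayesian information criterion to locate multiple
interacting quantitative trait loci.
\emph{Genetics} \textbf{167}, 989--999.

\bibitem[Chardon et~al.(2026)]{chardon}
Chardon, H., Pathak, R. and Zhivotovskiy, N. (2026).
Beyond modern asymptotics for log-likelihood ratios in logistic
regression. arXiv:2608.02507.

\bibitem[Chen and Chen(2008)]{chen08}
Chen, J. and Chen, Z. (2008).
Extended Bayesian information criteria for model selection with large
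model spaces.
\emph{Biometrika} \textbf{95}, 759--771.

\bibitem[Chen and Chen(2012)]{chen12}
Chen, J. and Chen, Z. (2012).
Extended BIC for small-$n$-large-$P$ sparse GLM.
\emph{Statist. Sinica} \textbf{22}, 555--574.

\bibitem[Fan and Tang(2013)]{fan}
Fan, Y. and Tang, C.~Y. (2013).
Tuning parameter selection in high dimensional penalized likelihood.
\emph{J. Roy. Statist. Soc. Ser. B} \textbf{75}, 531--552.

\bibitem[Hoeffding(1963)]{hoeffding}
Hoeffding, W. (1963).
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.} \textbf{58}, 13--30.

\bibitem[Lee et~al.(2024)]{lee}
Lee, J., Chae, M. and Martin, R. (2024).
Advances in Bayesian model selection consistency for high-dimensional
generalized linear models. arXiv:2408.04359.

\bibitem[Li and Lu(2026)]{li}
Li, H. and Lu, X. (2026).
Bernstein--von Mises theorem for sparse generalized linear models.
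arXiv:2605.27137.

\bibitem[Luo and Chen(2013)]{luo}
Luo, S. and Chen, Z. (2013).
Selection consistency of EBIC for GLIM with non-canonical links and
diverging number of parameters.
\emph{Stat. Interface} \textbf{6}, 275--284. arXiv:1112.2815.

\bibitem[Ravikumar et~al.(2010)]{ravikumar}
Ravikumar, P., Wainwright, M.~J. and Lafferty, J.~D. (2010).
High-dimensional Ising model selection using $\ell_1$-regularized
logistic regression.
\emph{Ann. Statist.} \textbf{38}, 1287--1319.

\bibitem[Schwarz(1978)]{schwarz}
Schwarz, G. (1978).
Estimating the dimension of a model.
\emph{Ann. Statist.} \textbf{6}, 461--464.

\bibitem[Vershynin(2012)]{vershynin}
Vershynin, R. (2012).
Introduction to the non-asymptotic analysis of random matrices.
In \emph{Compressed Sensing: Theory and Applications}, 210--268.
Cambridge University Press.

\end{thebibliography}

\end{document}
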